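\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Ques}{Question}
\newtheorem{Rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Groups of Points on Abelian Varieties]{Groups of Points on Abelian Varieties over a Fixed Finite Field: \\ The Threshold $(q-1)^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
Let $q$ be a prime power. Marseglia and Springer showed that a direct sum of cyclic groups of order at least $q^{3\sqrt q\log q}$ is the group of points of an abelian variety over $\F_q$, and left open what happens for smaller cyclic factors. We prove that, with finitely many exceptions, every direct sum of cyclic groups of order at least $(q-1)^2$ is the group of points of an ordinary, geometrically simple abelian variety over $\F_q$. For $q\geq 3$ this bound cannot be lowered by one, and it is asymptotically sharp even if non-simple varieties are allowed. We also show that infinitely many simple abelian varieties over $\F_q$ have their group of points killed by $n$ if and only if $n\gcd(n,q-1)\geq (q-1)^2$. As an application of the case of equality, we determine all groups of points of ordinary abelian varieties over $\F_4$.
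\end{abstract}

\section{Introduction}

The rational points of an abelian variety over a finite field form a finite abelian group, and one would like to know which groups arise in this way. For elliptic curves the answer is classical \cite{Ruck,Vol}. Inside a single isogeny class with squarefree Weil polynomial it was found by Rybakov \cite{Ryb}. The problem changes character when the field $\F_q$ is fixed and the dimension is allowed to grow, since one must then construct Weil polynomials instead of analyzing a given one.

In \cite{HK}, Howe and Kedlaya showed that every positive integer is the number of points of an abelian variety over $\F_2$. Van Bommel, Costa, Li, Poonen and Smith \cite{vB} showed that over any $\F_q$ every integer $m\geq q^{3\sqrt q\log q}$ is such a number, and that for large $m$ the variety may be taken geometrically simple. Over $\F_2$ each order is attained by infinitely many simple varieties, by Madan and Pal \cite{MP} for order $1$ and by Kedlaya \cite{Ked} in general. Kadets \cite{Kad} showed that this never happens for $q>2$.

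Marseglia and Springer \cite{MS} passed from orders to groups by taking one variety for each cyclic factor. For general $q$ they obtained every group $\Z/m_1\oplus\dots\oplus\Z/m_r$ with all $m_i\geq q^{3\sqrt q\log q}$. In the other direction they recorded an observation of Poonen, that a nontrivial group of points has exponent at least $\sqrt q-1$. They left open the groups between these bounds \cite[Section 4]{MS}, as well as the groups $(\Z/3)^r$, with $r$ odd, for ordinary varieties over $\F_4$ \cite[Remark 3.4]{MS}. Their results on simple varieties concern only cyclic groups.

Here we find where in this gap the threshold lies. All but finitely many direct sums of cyclic groups of order at least $(q-1)^2$ come from ordinary, geometrically simple varieties. For $q\geq3$ this is exactly sharp for simple varieties, and it is sharp up to a factor $1+o(1)$ for arbitrary ones. (See Corollary \ref{cyc} and Theorem \ref{threshold}.) Exceptions must be allowed, because the bound of \cite{vB} is essentially optimal for cyclic groups \cite[Remark 1.15]{vB}. We do not list the exceptions, and we do not classify all groups below the threshold.

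The paper is arranged as follows. Section 2 recalls Rybakov's criterion and states the main existence result, Theorem \ref{main}. Section 3 introduces Chebyshev functions with two poles, which let us adjust the highest and lowest coefficients of a polynomial together while keeping its roots real. We use them in Section 4 to prove Theorem \ref{main}.

In Section 5 the same functions give an obstruction. This leads to Theorem \ref{exponent}, which determines for every $q$ the integers that kill the points of infinitely many simple varieties. The least such integer is $q-1$. In Section 6 we describe the varieties killed by $q-1$ in terms of roots of unity, extending the Madan--Pal classification to all $q$. We finish by settling the question over $\F_4$ in Theorem \ref{four}.

\section{Weil Polynomials and Groups of Points}

Throughout, $q$ is a power of the prime $p$, and all varieties and maps are defined over $\F_q$. We say that $A$ is \emph{killed by} $n$ if $nA(\F_q)=0$. Put
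$$X=T+\frac qT-(q+1)=\frac{(T-1)(T-q)}{T},\qquad J=\big[-(\sqrt q+1)^2,\,-(\sqrt q-1)^2\big].$$
The function $X$ is invariant under $T\mapsto q/T$, and it maps the circle $\Gamma=\{|T|=\sqrt q\}$ onto $J$, at most two-to-one. To a monic integer polynomial $R=\sum_{j=0}^g r_jX^j$ with all roots in $J$ we attach
\begin{equation}\label{PR}
P(T)=T^gR(X)=\sum_{j=0}^g r_j(T-1)^j(T-q)^jT^{g-j},\qquad P(1)=r_0 .
\end{equation}
The Weil polynomial of any $g$-dimensional abelian variety $A$ has this form, and $\#A(\F_q)=P(1)$. We use the following parts of Honda--Tate theory \cite{Tate}. Simple isogeny classes correspond to conjugacy classes of Weil numbers, that is, of algebraic integers with all conjugates on $\Gamma$. If the coefficient of $T^g$ in (\ref{PR}) is prime to $p$, then $P$ is the Weil polynomial of an ordinary variety. An ordinary variety is simple exactly when its Weil polynomial is irreducible.

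Let $G$ be a finite abelian group with invariant factors $n_1,n_2,\dots$, where $n_{i+1}\mid n_i$ and the list is padded with ones. Put
$$d_i=n_{i+1}n_{i+2}\cdots\qquad(i\geq0).$$
Then $d_0=|G|$, and $d_i$ divides the index of every subgroup generated by $i$ elements.

\begin{Thm}[Theorem 1 of \cite{Ryb}]\label{ryb}
Let $P$ be the Weil polynomial of a $g$-dimensional abelian variety. Suppose that $P$ has no multiple roots and that $|G|=P(1)$. Then $G$ is the group of points of a variety with Weil polynomial $P$ if and only if $d_i$ divides the coefficient of $t^i$ in $P(1+t)$ for $0\leq i\leq 2g$.
\end{Thm}

\noindent Rybakov states the condition as the Newton polygon of $P(1-t)$ lying on or above the Hodge polygon of $G$ at every prime. This is the same condition, since the Hodge polygon is convex and its heights are the valuations of the $d_i$.

Define the \emph{width} $h(G)$ to be the least $h\geq0$ such that
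\begin{equation}\label{width}
d_{2h}=1\qquad\text{and}\qquad d_h\mid (q-1)^h .
\end{equation}
These conditions then hold for all $h\geq h(G)$. The width is at most the rank of $G$. It can be smaller: if $d\mid q-1$, then $\Z/n\oplus\Z/d$ has width at most one. Our main result is the following.

\begin{Thm}\label{main}
Fix $q$ and $\varepsilon>0$. All but finitely many of the finite abelian groups $G$ with
$$|G|\geq\big((q-1)^2+\varepsilon\big)^{h(G)}$$
are isomorphic to $A(\F_q)$ for an ordinary, geometrically simple abelian variety $A$.
\end{Thm}

\begin{Cor}\label{cyc}
For each $q$, all but finitely many groups $\Z/m_1\oplus\dots\oplus\Z/m_r$ with every $m_i\geq(q-1)^2$ are groups of points of ordinary, geometrically simple abelian varieties over $\F_q$.
\end{Cor}

\begin{proof}
Discard trivial factors. Suppose that $\alpha$ of the $m_i$ equal $(q-1)^2$ and $\beta$ of them are larger, so that $\alpha=0$ if $q=2$. Let $h=\beta+\lceil2\alpha/3\rceil$. Then $G$ is generated by $2h$ elements. It also has a subgroup on $h$ generators of index $(q-1)^{2\lfloor\alpha/3\rfloor}$, and this index divides $(q-1)^h$. Hence $h(G)\leq h$.

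For $q\geq3$ we have $(q-1)^3\geq(q-1)^2+1$. So in all cases $|G|\geq((q-1)^2+1)^{h-1}$, and Theorem \ref{main} applies with $\varepsilon=1/2$ once $|G|$ is large.
\end{proof}

Before proving Theorem \ref{main}, we turn Rybakov's criterion into conditions on the coefficients of $R$. For $j\geq0$ let
$$D_j=\operatorname{lcm}\Big(d_{2j},\ \frac{d_j}{\gcd(d_j,(q-1)^j)}\Big).$$
Each $D_j$ divides $|G|$, and $D_0=|G|$.

\begin{Prop}\label{div}
Let $h\geq\max(1,h(G))$. Then $D_j=1$ for $j\geq h$, and $D_j\leq|G|^{1-j/h}$ for $j\leq h$. If $D_j\mid r_j$ for all $j$, then $d_i$ divides the coefficient of $t^i$ in $P(1+t)$ for all $i$.
\end{Prop}

\begin{proof}
The first claim is immediate from (\ref{width}). Fix a prime with valuation $\nu$, and let $c=\nu(q-1)$. The sequence $\nu(d_i)$ is convex in $i$. Hence
$$\nu(D_j)=\max\big(\nu(d_{2j}),\ \nu(d_j)-cj\big)$$
is convex in $j$. It equals $\nu(|G|)$ at $j=0$ and vanishes at $j=h$, which gives the second claim.

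By (\ref{PR}) we have $P(1+t)=\sum_j r_jt^j(t-(q-1))^j(1+t)^{g-j}$. So the coefficient of $t^i$ is an integer combination of numbers $r_j(q-1)^{2j-k}$ with $j\leq k\leq\min(i,2j)$. The function $k\mapsto\nu(d_k)-c(2j-k)$ is convex, so its maximum on $[j,2j]$ is taken at an endpoint and equals $\nu(D_j)$. Thus $d_k$ divides $r_j(q-1)^{2j-k}$. Since $d_i\mid d_k$, the last claim follows.
\end{proof}

\section{Introduction to Chebyshev Functions with Two Poles}

Proposition \ref{div} constrains the low coefficients of $R$, while being monic and integral constrains the high ones. We therefore work with functions having poles at both $X=0$ and $X=\infty$. Functions of this kind go back to Robinson's work on algebraic units in intervals \cite{Rob}.

Let $E=\{|T|\geq\sqrt q\}\cup\{\infty\}$, and put
$$u=\frac{\sqrt q}{T},\qquad v=\frac{T-q}{\sqrt q\,(T-1)}.$$
Both functions have modulus $1$ on $\Gamma$, less than $1$ outside, and greater than $1$ inside. The substitution $T\mapsto q/T$ inverts both. The only zero of $u$ is $T=\infty$, where $1/X$ is a local coordinate. The only zero of $v$ is $T=q$, where $X$ is a local coordinate. We have $v(\infty)=u(q)=q^{-1/2}$, while $u\sim q^{1/2}X^{-1}$ at $\infty$ and $v\sim q^{1/2}(q-1)^{-2}X$ at $q$. Consequently
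\begin{equation}\label{lead}
u^{-\alpha}v^{-\beta}\sim
\begin{cases}
q^{(\beta-\alpha)/2}\,X^{\alpha} & \text{as } T\to\infty,\\
q^{(\alpha-\beta)/2}(q-1)^{2\beta}\,X^{-\beta} & \text{as } T\to q .
\end{cases}
\end{equation}

\begin{Lem}\label{cheb}
For integers $\alpha,\beta\geq0$, the function $C_{\alpha,\beta}=u^{-\alpha}v^{-\beta}+u^\alpha v^\beta$ is a real Laurent polynomial in $X$, with exponents between $-\beta$ and $\alpha$. It satisfies $|C_{\alpha,\beta}|\leq2$ on $J$. The coefficient of $X^\alpha$ (if $\alpha\geq1$) and that of $X^{-\beta}$ (if $\beta\geq1$) are those in (\ref{lead}).
\end{Lem}

\begin{proof}
The function is invariant under $T\mapsto q/T$, so it is rational in $X$. Its poles lie over $X=\infty$ and $X=0$. The second summand is regular at $T=\infty$ and at $T=q$, so the extreme terms come from (\ref{lead}). On $\Gamma$ the function equals $2\operatorname{Re}(u^\alpha v^\beta)$.
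\end{proof}

The first few of these functions are
\begin{eqnarray*}
C_{1,0}&=&q^{-1/2}\,(X+q+1),\\
C_{0,1}&=&q^{-1/2}\,\big(q+1+(q-1)^2X^{-1}\big),\\
C_{1,1}&=&X+2q+(q-1)^2X^{-1}.
\end{eqnarray*}
The coefficient $(q-1)^2$ appearing here is the source of the threshold.

Now fix positive integers $h$ and $s$, and put $a=h+s$ and $g=2h+s$. A \emph{multiplier} is a real polynomial $F$ of degree at most $a$ in $u$ and at most $h$ in $v$. We regard it as a function of $T$. Define
$$\Phi_F=q^{s/2}u^{-a}v^{-h}F,\qquad R_F=X^h\big(\Phi_F(T)+\Phi_F(q/T)\big).$$
By Lemma \ref{cheb}, $R_F$ is a real polynomial in $X$ of degree at most $g$, and it depends linearly on $F$. Write $r_i(F)$ for its coefficient of $X^i$.

\begin{Lem}\label{roots}
If $F$ has no zero on $E$, then $R_F$ has $g$ distinct roots in $J$.
\end{Lem}

\begin{proof}
On $E$ the function $\Phi_F$ has no zeros and has $a+h=g$ poles. So its argument changes by $2\pi g$ along $\Gamma$, and its real part vanishes at $2g$ or more points of $\Gamma$. On $\Gamma$ we have $R_F=2X^h\operatorname{Re}\Phi_F$, and $X$ is at most two-to-one.
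\end{proof}

\begin{Lem}\label{coef}
Let $F=u^kv^jH$ be a multiplier, where $H$ is a polynomial in $u$ and $v$. Then $r_i(F)=0$ for $i>g-k$ and for $i<j$. Moreover
\begin{align*}
r_{g-k}(F)&=q^{(k-j)/2}\,H(\infty) &&\text{if } k<a,\\
r_j(F)&=q^{s-(k-j)/2}(q-1)^{2(h-j)}\,H(q) &&\text{if } j<h .
\end{align*}
For $F=u^av^h$ we have $R_F=2q^{s/2}X^h$.
\end{Lem}

\begin{proof}
The function $\Phi_F(q/T)$ is a polynomial in $u$ and $v$, so it is regular on $E$. Hence the positive powers of $X$ in $R_F/X^h$ can be read from the expansion of $\Phi_F$ at $T=\infty$, and the negative powers from its expansion at $T=q$. Now apply (\ref{lead}) with $\alpha=a-k$ and $\beta=h-j$. The last statement is clear.
\end{proof}

\section{Weil Polynomials with a Prescribed Group}

We now choose a multiplier for which $R_F$ has integer coefficients with the required divisibilities. Building a Weil polynomial from a nonvanishing function, by correcting its coefficients one at a time, is the method of \cite{vB}. Here we correct from both ends at once, at speeds in the ratio $a:h$. With these speeds both sequences of corrections decay geometrically.

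\begin{Prop}\label{round}
Fix $q$ and $\delta>0$, and let $g=2h+s$ be sufficiently large, with $h,s\geq\delta g$. Let $m$ be an integer with
$$1\leq\kappa<q,\qquad\text{where}\quad \kappa=\frac{m}{q^s(q-1)^{2h}} .$$
Let $D_1,\dots,D_{g-1}$ be positive integers with $D_j\leq m^{1-j/h}$ for $j<h$ and $D_j=1$ for $j\geq h$.

Then there are a set $S\subset\{1,\dots,g-1\}\setminus\{h,h+1\}$ of at most $g^{1/3}$ indices, and multiples $r_j$ of $D_j$ for $j\in S$, with the following property. For any positive integer $M\leq g^7$, and any integers $\tilde r_j$ for the remaining indices, there is a polynomial
$$R=X^g+r_{g-1}X^{g-1}+\dots+r_1X+m\in\Z[X]$$
with $g$ distinct roots in $J$, with the given $r_j$ for $j\in S$, and with $r_j\equiv\tilde r_j\pmod{MD_j}$ for $j\notin S$.
\end{Prop}

\begin{proof}
Put
$$\theta=q^{-\delta/2},\qquad n=\lceil2q^{3/2}\rceil,\qquad \mu=2^{-n}\exp\Big(-\frac{2q^{3/2}}{1-\theta}\Big),$$
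and choose $K$ with $\sum_{i>K}q^{3/2}\theta^i<\mu/2$. These constants depend only on $q$ and $\delta$. We may assume that $K<g^{1/3}$.

We start from $F_0=(1+c_0u)^n$, where $c_0\in[0,1/2]$ is chosen so that $F_0(q)=\kappa$. This is possible because $(1+\frac1{2\sqrt q})^n>q$. Since $F_0(\infty)=1$, Lemma \ref{coef} gives $r_g(F_0)=1$ and $r_0(F_0)=m$.

Next we order the other coefficients. Give $r_{g-k}$ the time $k/a$ for $1\leq k<a$. Give $r_j$ the time $j/h$ for $1\leq j<h$, and give $r_h$ the time $1$. We treat them in order of increasing time, breaking ties arbitrarily. Let $S$ consist of the first $\lfloor g^{1/3}\rfloor$ indices treated. These lie within $g^{1/3}$ of $0$ or $g$, so $h,h+1\notin S$.

Consider step $i$, where $1\leq i\leq g-1$, and let $\tau$ be its time. The coefficients already fixed are $r_g,\dots,r_{g-k+1}$ and $r_0,\dots,r_{j-1}$, for some $k,j\geq1$ with $k+j=i+1$. The current coefficient is $r_{g-k}$ or $r_j$. We have
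$$\tau a\leq k\leq\tau a+1,\qquad \tau h\leq j\leq\tau h+1,$$
and one of the two lower bounds is an equality. It follows that $i\leq\tau g$, and hence
\begin{equation}\label{time}
|k-j-\tau s|\leq1,\qquad q^{-\tau s/2}\leq\theta^i .
\end{equation}
For a real number $c_i$ to be chosen, put
$$F_i=\begin{cases}
F_{i-1}\cdot(1+c_iu^kv^j/n)^n & \text{if } i\leq K,\\
F_{i-1}+c_iu^kv^j & \text{if } i>K .
\end{cases}$$
The degrees of $F_K$ are bounded in terms of $q$ and $\delta$, so every $F_i$ is a multiplier when $g$ is large.

Since $k,j\geq1$, we always have $F_i(\infty)=1$ and $F_i(q)=\kappa$. Thus $F_i-F_{i-1}=u^kv^jH$, where $H(\infty)=c_i$ and $H(q)$ is $\kappa c_i$ or $c_i$. By Lemma \ref{coef}, step $i$ leaves the fixed coefficients unchanged and adds a fixed positive multiple of $c_i$ to the current one.

We choose $c_i$ to move the current coefficient into its required residue class by the least amount. Put $M_i=1$ if its index is in $S$, and $M_i=M$ otherwise. We claim that
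\begin{equation}\label{small}
|c_i|\leq M_i\,q^{3/2}\theta^i .
\end{equation}
Suppose first that the current coefficient is $r_{g-k}$, which includes the last step $k=a$. It has to move by at most $M_i$. By Lemma \ref{coef} and (\ref{time}),
$$|c_i|\leq M_iq^{-(k-j)/2}\leq M_iq^{1/2}q^{-\tau s/2}.$$
Suppose instead that it is $r_j$ with $j<h$, so that $\tau=j/h$. It has to move by at most
$$M_iD_j\leq M_im^{1-\tau}\leq M_i\,q^{1+s(1-\tau)}(q-1)^{2(h-j)} .$$
By Lemma \ref{coef} the powers of $q-1$ cancel, and
$$|c_i|\leq M_i\,q^{1-\tau s+(k-j)/2}\leq M_iq^{3/2}q^{-\tau s/2}.$$
In both cases (\ref{small}) follows from (\ref{time}). Note that the first $|S|$ steps do not depend on $M$ or on the $\tilde r_j$.

It remains to show that $F=F_{g-1}$ has no zero on $E$. There $|u|,|v|\leq1$, so $|F_0|\geq2^{-n}$. For $i\leq K$ we have $M_i=1$ and $|c_i|/n\leq1/2$. Since $|1+z|\geq e^{-2|z|}$ for $|z|\leq1/2$, the bound (\ref{small}) gives $|F_K|\geq\mu$ on $E$. Therefore
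$$|F|\geq\mu-\sum_{i>K}|c_i|\geq\frac\mu2-g^8q^{3/2}\theta^{g^{1/3}}>0$$
on $E$ when $g$ is large. By Lemma \ref{roots}, the polynomial $R=R_F$ is as required.
\end{proof}

\subsection{Geometric Simplicity}

The congruence freedom in Proposition \ref{round} is enough to force the remaining properties. The last step of the next proof is a version of the test of Howe and Zhu \cite{HZ}.

\begin{Prop}\label{simple}
Let $R\in\Z[X]$ be monic and irreducible of degree $g\geq3$, with all roots in $J$. Let $\ell\geq5$ be a prime other than $p$ such that $q$ has a square root $\sqrt q\in\Z_\ell$, and put $x_0=-(\sqrt q-1)^2\in\Z_\ell$. Suppose that
\begin{equation}\label{cong}
\begin{gathered}
R(-1)\equiv R'(-1)\equiv1\pmod p,\\
R(x_0)\equiv\ell\pmod{\ell^2},\qquad R'(x_0)\equiv1\pmod\ell .
\end{gathered}
\end{equation}
Then $P$ is irreducible, and it is the Weil polynomial of an ordinary, geometrically simple abelian variety.
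\end{Prop}

\begin{proof}
Let $\pi$ be a root of $P$, and put $x=X(\pi)$. As $x$ has degree $g\geq3$, it is not an endpoint of $J$, and so $\pi$ is not real. Thus $L=\Q(\pi)$ is a quadratic extension of the totally real field $L^+=\Q(x)$, and $P$ is irreducible. Modulo $p$ we have $P\equiv T^gR(T-1)$. By (\ref{cong}), the coefficients of $T^g$ and $T^{g+1}$ in $P$ are both prime to $p$. In particular $P$ belongs to a simple ordinary variety $A$.

By Hensel's lemma, $R$ has a root $\xi\in\Z_\ell$ such that $\xi-x_0$ has valuation one. Embed $L^+$ in $\Q_\ell$ by $x\mapsto\xi$. The element $(\pi-\bar\pi)^2=(x+q+1)^2-4q$ maps to $(\xi-x_0)(\xi-x_0+4\sqrt q)$, which has valuation one. So the completion of $L$ at this place is a ramified quadratic extension of $\Q_\ell$. As $\ell\geq5$, all roots of unity in that extension lie in $\Q_\ell$. Hence all roots of unity in $L$ lie in $L^+$, and they are $\pm1$.

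Suppose that $L_0=\Q(\pi^d)$ has index $e>1$ in $L$ for some $d\geq1$. The conjugates of $\pi$ over $L_0$ are $\pi$ times roots of unity. So the norm of $\pi$ to $L_0$ is $\zeta\pi^e$ for a root of unity $\zeta\in L$. Then $\zeta=\pm1$, and $T^e-\pi^e$ is the minimal polynomial of $\pi$ over $L_0$. Taking norms gives $P\in\Q[T^e]$. This is impossible, since $P$ has two consecutive nonzero coefficients. Hence $A$ has an irreducible Weil polynomial over every $\F_{q^d}$, and it is geometrically simple.
\end{proof}

For irreducibility we use the following consequence of the main theorem of Pollack \cite{Pol}.

\begin{Thm}[Pollack]\label{pol}
Let $g$ exceed a suitable absolute constant. Over any finite field, there is a monic irreducible polynomial of degree $g$ with any $\lfloor\sqrt g/2\rfloor$ of its non-leading coefficients prescribed, provided that the constant term is not prescribed to be zero.
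\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=|G|$ and $\lambda=(q-1)^2+\varepsilon$. Put
$$h=\Big\lfloor\frac{\log m}{\log\lambda}\Big\rfloor,\qquad s=\Big\lfloor\log_q\frac{m}{(q-1)^{2h}}\Big\rfloor,\qquad g=2h+s .$$
By hypothesis $h\geq h(G)$. As $m\to\infty$ we have $h\to\infty$ and $s/h\to\log_q(\lambda/(q-1)^2)>0$. So $h,s\geq\delta g$ for all large $m$, with $\delta>0$ depending only on $q$ and $\varepsilon$. By Proposition \ref{div}, the numbers $D_j$ attached to $G$ satisfy the hypotheses of Proposition \ref{round}. We obtain a set $S$ and coefficients $r_j$ for $j\in S$.

Since $m<q^{g+1}$, the integer $q(q-1)m$ has $O(g)$ prime factors. There are $\gg g^2/\log g$ primes below $g^2$ modulo which $q$ is a square. So for large $g$ we can choose two such primes $\ell,\ell'\geq5$ that do not divide $q(q-1)m$. Put $M=p\ell^2\ell'\leq g^7$.

By Theorem \ref{pol} there is a monic $\tilde R=\sum\tilde r_jX^j\in\Z[X]$ of degree $g$, irreducible modulo $\ell'$, with $\tilde r_0=m$ and $\tilde r_j=r_j$ for $j\in S$. Each $D_j$ is prime to $\ell'$, so we may arrange that $D_j\mid\tilde r_j$ for all $j$.

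Recall that $h,h+1\notin S$ and $D_h=D_{h+1}=1$. The linear map sending $(\alpha,\beta)$ to the value and derivative of $\alpha X^h+\beta X^{h+1}$ at a point $x$ has determinant $x^{2h}$. This is a unit modulo $p$ for $x=-1$. It is a unit modulo $\ell^2$ for $x=x_0$, because $\ell\nmid q-1$. So after adding multiples of $\ell'$ to $\tilde r_h$ and $\tilde r_{h+1}$, we may assume that $\tilde R$ satisfies (\ref{cong}).

Proposition \ref{round} now gives $R\equiv\tilde R\pmod M$ with all roots in $J$, with $r_0=|G|$, and with $D_j\mid r_j$ for all $j$. It is irreducible modulo $\ell'$ and satisfies (\ref{cong}). By Proposition \ref{simple}, $P$ is irreducible and defines an ordinary, geometrically simple isogeny class. By Proposition \ref{div} and Theorem \ref{ryb}, some variety in this class has group of points $G$.
\end{proof}

\begin{Rem}
The extension $L/L^+$ above is ramified at a finite prime. By \cite[Theorem 1.1]{Howe}, the isogeny class therefore contains a principally polarized variety. We do not claim that this variety is the one with group $G$.
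\end{Rem}

\section{Varieties of Small Exponent}

We turn to the obstructions. For $n\geq1$ write
$$N=n\gcd(n,q-1).$$

\begin{Lem}\label{kill}
The simple isogeny class with Weil number $\pi$ contains a variety killed by $n$ if and only if $n/(1-\pi)$ is an algebraic integer. In that case $N/X(\pi)$ is an algebraic integer.
\end{Lem}

\begin{proof}
The group $A(\F_q)$ is the kernel of the separable isogeny $1-\pi$. So $A$ is killed by $n$ exactly when $n/(1-\pi)$ lies in $\operatorname{End}(A)$, and this forces $n/(1-\pi)$ to be integral. Conversely, every maximal order of the endomorphism algebra is the endomorphism ring of some variety in the class \cite[Theorem 3.13]{Wat}. Such an order contains the integers of $\Q(\pi)$.

Now $n/(1-\bar\pi)$ is integral as well, and $X(\pi)=-(1-\pi)(1-\bar\pi)$. So $n^2/X(\pi)$ is integral. From $q-1=-(1-\pi)-\pi(1-\bar\pi)$ we see that $n(q-1)/X(\pi)$ is integral too. Finally $N=\gcd(n^2,n(q-1))$.
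\end{proof}

The next argument is of the kind used by Robinson \cite{Rob} for units, and by Cantor \cite{Can} in adelic capacity theory.

\begin{Prop}\label{mink}
Suppose that $N<(q-1)^2$, and let $h\geq1$ satisfy
$$\big((q-1)^2/N\big)^h\geq q\,(4h+2)^6 .$$
Then there is a nonzero integer polynomial of degree at most $2h$ that vanishes at $X(\pi)$ for every simple variety killed by $n$.
\end{Prop}

\begin{proof}
Consider the real Laurent polynomials in $X$ with exponents between $-h$ and $h$, using the coefficients as coordinates. The lattice spanned by $1$ and by $X^i$ and $(N/X)^i$, for $1\leq i\leq h$, has covolume $N^{h(h+1)/2}$.

By Lemma \ref{cheb}, the functions
$$1,\ C_{1,0},\ C_{1,1},\ C_{2,1},\ C_{2,2},\ \dots,\ C_{h,h-1},\ C_{h,h}$$
are triangular with respect to $1,X,X^{-1},\dots,X^h,X^{-h}$. The diagonal entry is $q^{-1/2}$ for $C_{i,i-1}$ and $(q-1)^{2i}$ for $C_{i,i}$. Take all combinations of these functions with coefficients of size at most $1/(4h+2)$. They form a compact symmetric convex body of volume
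$$2^{2h+1}(4h+2)^{-(2h+1)}\,q^{-h/2}(q-1)^{h(h+1)} .$$
Raising the hypothesis to the power $h/2$ shows that this is at least $2^{2h+1}N^{h(h+1)/2}$.

By Minkowski's theorem the body contains a nonzero lattice point $f$. We have $|f|<1$ on $J$. For a simple variety killed by $n$, Lemma \ref{kill} shows that $f(X(\pi))$ is an algebraic integer. All of its conjugates are values of $f$ on $J$, so it is zero. The polynomial $X^hf$ is as required.
\end{proof}

\begin{Thm}\label{exponent}
Infinitely many simple isogeny classes over $\F_q$ contain a variety killed by $n$ if and only if
$$n\gcd(n,q-1)\geq(q-1)^2 .$$
If the inequality is strict, the varieties may be taken ordinary and geometrically simple. Equality holds only for $n=q-1$, which is the least $n$ satisfying the inequality.
\end{Thm}

\begin{proof}
If $N<(q-1)^2$, then Proposition \ref{mink} applies for large $h$ and leaves finitely many Weil numbers.

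If $N>(q-1)^2$, let $d=\gcd(n,q-1)$. The group $(\Z/n\oplus\Z/d)^h$ has order $N^h$ and width at most $h$. Theorem \ref{main}, with $\varepsilon=1$, realizes it for all large $h$. These groups have different orders, so the isogeny classes are distinct.

At each prime, the valuation of $N$ is a strictly increasing function of the valuation of $n$. So $N=(q-1)^2$ only for $n=q-1$. This case is covered by Theorem \ref{critical} below. For $n<q-1$ we have $N\leq n^2<(q-1)^2$.
\end{proof}

For small fields, the integers $n$ satisfying the inequality are as follows.
\begin{eqnarray*}
q=3:&& 2,\text{ and all } n\geq4\\
q=4:&& 3,6,\text{ and all } n\geq9\\
q=5:&& 4,8,10,12,14,\text{ and all } n\geq16\\
q=7:&& 6,12,15,18,20,21,22,24,26,27,28,30,32,33,34,\text{ and all } n\geq36
\end{eqnarray*}

\subsection{The Threshold for Cyclic Factors}

Let $c(q)$ be the least integer $c\geq2$ such that all but finitely many direct sums of cyclic groups of order at least $c$ are groups of points of abelian varieties over $\F_q$. Define $c_{\mathrm{simple}}(q)$ in the same way, using only simple varieties. The results of \cite{MS} give $\sqrt q-1\leq c(q)\leq\lceil q^{3\sqrt q\log q}\rceil$.

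\begin{Thm}\label{threshold}
For every $q\geq3$ we have $c(q)\leq c_{\mathrm{simple}}(q)=(q-1)^2$. Moreover $c(q)/q^2\to1$ as $q\to\infty$.
\end{Thm}

\begin{proof}
The upper bounds follow from Corollary \ref{cyc}. The integer $n=(q-1)^2-1$ is prime to $q-1$, so $N=n<(q-1)^2$. By Theorem \ref{exponent}, only finitely many of the groups $(\Z/n)^r$ come from simple varieties. Hence $c_{\mathrm{simple}}(q)=(q-1)^2$.

Now fix $0<\varepsilon<1/2$, let $q$ be large, and let $n$ be a prime between $(1-2\varepsilon)q^2$ and $(1-\varepsilon)q^2$. Then $N=n$ and $(q-1)^2/N\geq1+\varepsilon$. So Proposition \ref{mink} holds with one value $h=O_\varepsilon(\log q)$ for all such $n$.

Suppose that a nonzero variety is killed by $n$. Then so is a simple subvariety, say with Weil number $\pi$. The algebraic integer $y=-X(\pi)$ divides $n$ and has degree $e\leq2h$. Its conjugates lie in $-J$, so they exceed $1$. Its norm is therefore $n^r$ with $1\leq r\leq e$, and
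$$(\sqrt q-1)^{2e/r}\leq n\leq(\sqrt q+1)^{2e/r}.$$
Since $n\leq q^2$ we have $e/r\leq3$, and the ratio of these two bounds is $1+O(q^{-1/2})$. Each pair $(e,r)$ thus accounts for $O(q^{3/2})$ values of $n$, and there are $O_\varepsilon(\log^2q)$ pairs.

There are $\gg_\varepsilon q^2/\log q$ primes in our range. For one of them, then, no group $(\Z/n)^r$ with $r\geq1$ is a group of points. So $c(q)>(1-2\varepsilon)q^2$.
\end{proof}

\section{The Exponent $q-1$ and Roots of Unity}

At the boundary of Theorem \ref{exponent} the varieties can be written down. For $q=2$ they are the varieties with one point, and the next theorem is the classification of Madan and Pal \cite{MP}, in the form given in \cite{DK}.

\begin{Thm}\label{critical}
A simple isogeny class contains a variety killed by $q-1$ if and only if its Weil number satisfies
\begin{equation}\label{mp}
\pi(\pi-1)=\zeta\,(\pi-q)
\end{equation}
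for a root of unity $\zeta$. Every solution of (\ref{mp}) is a Weil number, and infinitely many of the resulting classes are ordinary.
\end{Thm}

\begin{proof}
Put $z=1/(uv)=T(T-1)/(T-q)$, so that
\begin{equation}\label{zz}
z+z^{-1}=C_{1,1}=X+2q+(q-1)^2X^{-1}.
\end{equation}
If the class contains a variety killed by $q-1$, then the right side is integral at $T=\pi$, by Lemma \ref{kill}. So $z(\pi)$ is an algebraic integer whose conjugates all have modulus $1$. By Kronecker's theorem it is a root of unity.

Conversely, a solution $\pi$ of (\ref{mp}) is an algebraic integer. All of its conjugates satisfy $|z|=1$, so they lie on $\Gamma$. Equation (\ref{mp}) can be rewritten as $(q-1)/(\pi-1)=1-\pi/\zeta$, and Lemma \ref{kill} applies.

Dividing (\ref{mp}) by $\pi$ gives $\pi+\zeta\bar\pi=1+\zeta$. If $\zeta$ has odd prime order, then $1+\zeta$ is a unit. So $\pi$ and $\bar\pi$ are coprime, and the class is ordinary. Since $\zeta\in\Q(\pi)$, infinitely many classes arise in this way.
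\end{proof}

\subsection{Ordinary Varieties over $\F_4$}

Over $\F_2$, $\F_3$ and $\F_5$, every finite abelian group is the group of points of an ordinary variety \cite{MS}. Over $\F_4$ the following is known.

\begin{Thm}[Theorems 3.2 and 3.3 of \cite{MS}, the first quoted from \cite{vB}]\label{known}
Every positive integer other than $3$ is the order of an ordinary abelian variety over $\F_4$ whose Weil polynomial has no multiple roots. Every finite abelian group is the group of points of an ordinary abelian variety over $\F_4$, except possibly the $3$-groups with an odd number of cyclic factors of order $3$.
\end{Thm}

Since $3=q-1$ here, Theorem \ref{critical} lets us complete the picture.

\begin{Thm}\label{four}
A finite abelian group is the group of points of an ordinary abelian variety over $\F_4$ if and only if it is not isomorphic to $(\Z/3)^r$ with $r$ odd.
\end{Thm}

\begin{proof}
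For $j\geq2$ the group $\Z/3\oplus\Z/3^j$ has width one. By Proposition \ref{div} and Theorem \ref{ryb}, it occurs in every isogeny class of order $3^{j+1}$ with squarefree Weil polynomial. Theorem \ref{known} supplies an ordinary such class. Any group left undecided by Theorem \ref{known}, other than $(\Z/3)^r$, is the direct sum of one of these groups and a group covered by that theorem. So it occurs.

For the converse, we show that an ordinary variety killed by $3$ has square order. It is isogenous to a product of simple subvarieties, each ordinary and killed by $3$, so we may assume that it is simple. Its order is then the norm of $y=-X(\pi)$ from $\Q(y)$ to $\Q$. By Theorem \ref{critical} and (\ref{zz}),
$$y+\frac9y=8-\eta,\qquad \eta=\zeta+\zeta^{-1},$$
where $y$ and $9/y$ are algebraic integers. We have $\zeta\neq1$, because the roots of $T^2-2T+4$ are not ordinary.

Suppose that the order of $\zeta$ is not a power of $3$. Then $8-\eta\equiv(1-\zeta)(1-\zeta^{-1})\pmod 3$ is a unit at every prime above $3$. At each such prime one of $y$ and $9/y$ is a unit, so the valuation of $y$ is even. Hence the norm of $y$ is a square.

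Suppose that $\zeta$ has order $3^j$ with $j\geq1$. The quadratic equation for $y$ over $\Q(\eta)$ has discriminant $(2-\eta)(14-\eta)$. Take norms from $\Q(\eta)$, a field of odd degree. The norm of $2-\eta$ is $3$. The norm of $14-\eta$ is congruent modulo $16$ to that of $-(2+\eta)$. The latter is $-1$, because $2+\eta=(1+\zeta)(1+\zeta^{-1})$ is a totally positive unit. So the discriminant has norm congruent to $13$ modulo $16$, and it is not a square. Thus $y$ is quadratic over $\Q(\eta)$ with relative norm $9$, and again its norm is a square.
\end{proof}

\begin{Ques}
What is the exact value of $c(q)$? More generally, which large groups with $|G|\leq(q-1)^{2h(G)}$ come from simple varieties?
\end{Ques}

\begin{Ques}
Can the variety in Theorem \ref{main} always be taken principally polarized?
\end{Ques}

We have seen the number $(q-1)^2$ play three roles. Above it, groups of points can be prescribed freely, apart from finitely many exceptions. Below it, each exponent prime to $q-1$ is confined to finitely many simple isogeny classes. At the boundary the Weil numbers come from roots of unity, as they do for varieties with one point over $\F_2$. The questions above concern what remains between these descriptions.

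\end{document}
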